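\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\sprod}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Leb}{Leb}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Semiclassical measures for elliptic and parabolic maps\\ of the torus: elementary proofs of the classification}
\author{Claude}
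\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferrari-Dominguez has determined the semiclassical measures of the integer symplectic matrices of finite order on $\T^{2d}$ and of the shears of $\T^2$. We give short proofs of both theorems in full generality. For a matrix of finite order, we take an equidistributed sequence of eigenvectors and apply to it the quantization of an invariant function. No coherent states are needed. For a shear, both inclusions come from one formula for the eigenvalues. A single use of the Chinese remainder theorem replaces the equidistribution theorem for roots of quadratic congruences, and neither the Nullstellensatz nor the disintegration of measures is needed.
\end{abstract}

\section{Introduction}

Which invariant measures of a linear map of the torus are limits of eigenstates of its quantization? The question makes sense in the model of Hannay and Berry \cite{HB80}. It has mostly been studied for hyperbolic maps, where almost all eigenstates equidistribute \cite{BDB96} and some do not \cite{FNDB03}. Ferrari-Dominguez \cite{FD26} recently answered it completely for two other families: the matrices of finite order, and the shears of $\T^2$.

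The purpose of this article is to simplify the proofs of these two classification theorems. We use no result of \cite{FD26}, and we quote from the literature only the standard construction of the model. The variance estimates and the higher-dimensional examples that make up the rest of \cite{FD26} are not discussed.

\subsection{Symplectic integer matrices and their quantization}

For $N\in\N^*$ and $\theta\in\T^{2d}$, the quantum states form a Hilbert space $\CH_N(\theta)$ of dimension $N^d$, on which an observable $a\in C^\infty(\T^{2d})$ acts by its Weyl quantization $\Op_N(a)$. A matrix $A\in\Sp_{2d}(\Z)$ is quantized by a metaplectic operator $M_N(A)$. We call $(N,\theta)$ \emph{admissible} if this operator preserves $\CH_N(\theta)$.

A probability measure $\mu$ is a \emph{semiclassical measure} of $A$ if there are admissible pairs $(N_j,\theta_j)$ with $N_j\to\infty$ and unit eigenvectors $\psi_j\in\CH_{N_j}(\theta_j)$ of $M_{N_j}(A)$ such that
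\begin{equation}\label{eq:def}
\sprod{\Op_{N_j}(a)\psi_j}{\psi_j}\longrightarrow\int_{\T^{2d}}a\,d\mu\qquad\text{for all }a\in C^\infty(\T^{2d}).
\end{equation}
We write $\SM(A)$ for the set of these measures. It lies in the set $\CP_A(\T^{2d})$ of $A$-invariant probability measures.

\subsection{The elliptic case}

Following \cite{FD26}, we call a matrix \emph{elliptic} when it has finite order.

\begin{theorem}[{\cite[thm.~1.1]{FD26}}]\label{thm:elliptic}
If $A\in\Sp_{2d}(\Z)$ is elliptic, then $\SM(A)=\CP_A(\T^{2d})$.
\end{theorem}

The original proof follows the method of Jakobson and Zelditch on the sphere \cite{JZ99}, and approximates an invariant measure by measures on periodic orbits. It relies on overlap estimates for periodized Gaussian states, on the anti-Wick quantization, and on a lemma about sums of states with mutually singular limits. We approximate by smooth densities instead. These are attained whatever the matrix.

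\begin{proposition}\label{pro:smooth}
Let $A\in\Sp_{2d}(\Z)$ be arbitrary. If $\rho$ is a smooth positive probability density on $\T^{2d}$ with $\rho\circ A=\rho$, then $\rho\Leb\in\SM(A)$.
\end{proposition}

For $\rho=1$ we take an eigenvector fixed by a fine lattice of phase space translations. This device has precedents. Nonnenmacher \cite{Non97} built eigenstates of cat maps from invariant lattices, Olofsson \cite{Olo09} studied eigenfunctions localized on ideals of $\Z/N\Z$, and Kelmer \cite{Kel10} used joint eigenspaces of translations to produce scars. We pass to a general $\rho$ by the familiar fact that $\Op_N(a)$ multiplies a semiclassical measure by $|a|^2$.

\subsection{The parabolic case}

For $b\in\N^*$, let $P_b(x,\xi)=(x+b\xi,\xi)$ be the shear of $\T^2$.

\begin{theorem}[{\cite[thm.~1.2]{FD26}}]\label{thm:parabolic}
The set $\SM(P_b)$ consists exactly of the measures
\begin{equation}\label{eq:form}
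\gamma\Leb\otimes\nu+\sum_{l=0}^{bm-1}\alpha_l\bigl(1+\beta_l\cos(2\pi mx+\phi_l)\bigr)\Leb\otimes\delta_{\frac{l}{bm}},
\end{equation}
where $m\in\N^*$, $\nu\in\CP(\T)$, $\phi_l\in\R$, $\gamma,\alpha_l,\beta_l\in[0,1]$ and $\gamma+\sum_l\alpha_l=1$.
\end{theorem}

To show that every semiclassical measure has this form, \cite{FD26} applies the Nullstellensatz to a system of three quadratic congruences, and then disintegrates the measure. We note instead that the presence of the frequency $m$ determines the eigenvalue up to a root of unity of bounded order, which rules out a second frequency. The measure can then be read from its Fourier coefficients.

The deeper step is the converse, which requires basis vectors with a common eigenvalue and with momenta near finitely many given points. In \cite{FD26} they are obtained from a theorem of Kowalski and Soundararajan \cite{KS21}, by which the roots of a quadratic congruence equidistribute for most moduli; see also the earlier work of Hooley \cite{Hoo64} and of Martin and Sitar \cite{MS11}. We choose the points first and the modulus afterwards. For rational points with coprime denominators, the quadratic congruences on the momenta become compatible \emph{linear} congruences on $N$, and no equidistribution is needed.

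Several ingredients are taken over from \cite{FD26}: the use of the momentum basis, the remark that a nonzero Fourier coefficient requires two momenta in one eigenspace, and the two-term states on the circles $\xi=l/(bm)$, together with the choice of $\theta$ and of $N=bm^2k$ with $k$ odd. Here all the circles and all the parities of $b$ and $m$ are handled by one computation.

\paragraph{Structure of the paper.}
Sections \ref{sec:quant} and \ref{sec:sm} recall the model. Proposition \ref{pro:smooth} and Theorem \ref{thm:elliptic} are proved in Section \ref{sec:elliptic}. Section \ref{sec:arith} contains the choice of the modulus, and Theorem \ref{thm:parabolic} is proved in Section \ref{sec:parabolic}.

\paragraph{Notations and conventions.}
We put $e(t)=e^{2\pi it}$. For $v=(m,n)$ and $v'=(m',n')$ in $\R^d\times\R^d$, we put $\chi_v(x,\xi)=e(m\cdot x+n\cdot\xi)$ and $\sigma(v,v')=n\cdot m'-m\cdot n'$. Fourier coefficients are defined by $\widehat\mu(v)=\int\chi_{-v}\,d\mu$. Scalar products are linear in the first variable. The set $\CP(X)$ of probability measures on a torus $X$ carries the weak-star topology.

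\section{Quantization on the torus}\label{sec:quant}

The content of this section is standard, see \cite{BDB96} and \cite[sec.~2]{DJ24}. For $h=(2\pi N)^{-1}$, the Weyl quantization of $\chi_{(m,n)}$ acts on tempered distributions on $\R^d$ by
\[
\bigl(W_N(m,n)u\bigr)(y)=e\Bigl(m\cdot y+\frac{m\cdot n}{2N}\Bigr)\,u\Bigl(y+\frac nN\Bigr).
\]
These operators satisfy
\begin{equation}\label{eq:product}
W_N(v)W_N(w)=e\Bigl(\frac{\sigma(v,w)}{2N}\Bigr)W_N(v+w)=e\Bigl(\frac{\sigma(v,w)}{N}\Bigr)W_N(w)W_N(v).
\end{equation}
For $\theta=(\theta_x,\theta_\xi)$, the space $\CH_N(\theta)$ consists of the distributions $u$ such that
\[
u(y-n)=e(n\cdot\theta_\xi)u(y)\quad\text{and}\quad e(Nn\cdot y)u(y)=e(-n\cdot\theta_x)u(y)\qquad\text{for all }n\in\Z^d.
\]
Such a distribution is a comb $\sum_{j\in\Z^d}c_j\delta_{(j-\theta_x)/N}$, and its squared norm is $N^d\sum_{j\bmod N}|c_j|^2$. For $v\in\Z^{2d}$ the operator $W_N(v)$ is unitary on $\CH_N(\theta)$, and $\Op_N(a)=\sum_{v\in\Z^{2d}}\widehat a(v)W_N(v)$.

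The metaplectic operator $M_N(A)$ is the unitary operator on $L^2(\R^d)$, unique up to a phase, that satisfies the Egorov relation
\begin{equation}\label{eq:egorov}
W_N(v)M_N(A)=M_N(A)W_N(A^{\mathsf T}v)\qquad\text{for all }v\in\R^{2d}.
\end{equation}
It extends continuously to tempered distributions. The pair $(N,0)$ is admissible whenever $N$ is even. For every admissible pair, $M_N(A)$ is unitary on $\CH_N(\theta)$, and by \eqref{eq:egorov} it commutes with $\Op_N(a)$ if $a\circ A=a$.

\section{Semiclassical measures}\label{sec:sm}

The Fourier series of a smooth function converges absolutely, so \eqref{eq:def} is equivalent to
\begin{equation}\label{eq:conv}
\sprod{W_{N_j}(v)\psi_j}{\psi_j}\longrightarrow\int\chi_v\,d\mu\qquad\text{for all }v\in\Z^{2d}.
\end{equation}

\begin{lemma}\label{lem:closed}
The set $\SM(A)$ is a closed subset of $\CP_A(\T^{2d})$.
\end{lemma}

\begin{proof}
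By \eqref{eq:egorov}, the left side of \eqref{eq:conv} takes the same value at $v$ and at $A^{\mathsf T}v$. This gives the invariance. Since \eqref{eq:conv} involves countably many $v$, a diagonal extraction shows that $\SM(A)$ is closed.
\end{proof}

\section{Elliptic symplectic matrices}\label{sec:elliptic}

\begin{proof}[Proof of Proposition \ref{pro:smooth}]
Let $L\in\N^*$ and $N=2L^2$, and consider
\[
V_L=\bigl\{u\in\CH_N(0)\ :\ W_N(2Lw)u=u\ \text{ for all }w\in\Z^{2d}\bigr\}.
\]
Since $W_N(2Lm,2Ln)u(y)=e(2Lm\cdot y)\,u(y+n/L)$, this space contains the comb $\sum_{j\in\Z^d}\delta_{j/L}$. By \eqref{eq:egorov} it is stable under $M_N(A)$, so it contains a unit eigenvector $\psi_L$. For $v,w\in\Z^{2d}$, the relation \eqref{eq:product} gives
\[
\sprod{W_N(v)\psi_L}{\psi_L}=\sprod{W_N(v)W_N(2Lw)\psi_L}{W_N(2Lw)\psi_L}=e\Bigl(\frac{\sigma(v,w)}{L}\Bigr)\sprod{W_N(v)\psi_L}{\psi_L}.
\]
Hence $\sprod{W_N(v)\psi_L}{\psi_L}=0$ unless $v\in L\Z^{2d}$. As $L\to\infty$, this coefficient therefore tends to $0$ for each $v\ne0$, while it equals $1$ for $v=0$.

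The function $a=\sqrt\rho$ is smooth and invariant, so $\varphi_L=\Op_N(a)\psi_L$ lies in the same eigenspace as $\psi_L$. By \eqref{eq:product} and dominated convergence,
\begin{align*}
\sprod{W_N(v)\varphi_L}{\varphi_L}&=\sum_{w,w'}\widehat a(w)\overline{\widehat a(w')}\sprod{W_N(-w')W_N(v)W_N(w)\psi_L}{\psi_L}\\
&\xrightarrow[L\to\infty]{}\ \sum_w\widehat a(w)\overline{\widehat a(v+w)}=\int\chi_v\,\rho\,d\Leb.
\end{align*}
Taking $v=0$ shows that $\|\varphi_L\|\to1$. Thus the eigenvectors $\varphi_L/\|\varphi_L\|$ satisfy \eqref{eq:conv} with $\mu=\rho\Leb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Let $r$ be the order of $A$ and let $\mu\in\CP_A(\T^{2d})$. Convolving $\mu$ with the heat kernel gives smooth positive probability densities $g_\varepsilon$ with $g_\varepsilon\Leb\to\mu$. The densities $\rho_\varepsilon=\frac1r\sum_{s=0}^{r-1}g_\varepsilon\circ A^s$ are smooth, positive and invariant. Since $A$ preserves both $\Leb$ and $\mu$, we still have $\rho_\varepsilon\Leb\to\mu$. Proposition \ref{pro:smooth} and Lemma \ref{lem:closed} finish the proof.
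\end{proof}

\begin{remark}
A density depending only on $\xi$ is invariant under every shear $(x,\xi)\mapsto(x+B\xi,\xi)$ of $\T^{2d}$, with $B$ a symmetric integer matrix. The same argument thus shows that $\Leb\otimes\nu$ is a semiclassical measure of this shear for every $\nu\in\CP(\T^d)$, which is \cite[prop.~1.1]{FD26}.
\end{remark}

\section{An arithmetic lemma}\label{sec:arith}

\begin{lemma}\label{lem:crt}
Let $F$ be a finite set of rational numbers whose denominators, in lowest terms, are odd and pairwise coprime. (Any number of them may equal $1$.) There are infinitely many odd $k\in\N^*$ such that
\[
kt\in\Z\quad\text{and}\quad t(kt+1)\in2\Z\qquad\text{for all }t\in F.
\]
\end{lemma}

\begin{proof}
For each $t=a/q\in F$, choose an integer $a'$ with $aa'\equiv-1\pmod q$. By the Chinese remainder theorem, infinitely many odd $k\in\N^*$ satisfy all the congruences $k\equiv qa'\pmod{q^2}$. For such a $k$, the quotient $k/q$ is an odd integer congruent to $a'$ modulo $q$. So $kt$ is an integer, congruent to $a$ modulo $2$ and to $-1$ modulo $q$. Then $a(kt+1)$ is divisible by $2$ and by $q$, hence by $2q$.
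\end{proof}

\section{Parabolic symplectic matrices}\label{sec:parabolic}

From now on $d=1$. We first diagonalize $M_N(P_b)$. For $p\in\Z-\theta_\xi$, let
\[
f_p(y)=\sum_{j\in\Z}e(j\theta_x)\,e\bigl((p+jN)y\bigr)=\frac{e(py)}{N}\sum_{j\in\Z}\delta_{(j-\theta_x)/N}(y),
\]
the second equality being the Poisson formula. We have $f_{p+N}=e(-\theta_x)f_p$, and the vectors $f_p$, with $p$ taken modulo $N$, form an orthonormal basis of $\CH_N(\theta)$. The definition of $W_N$ gives
\begin{equation}\label{eq:shift}
W_N(m,n)f_p=e\Bigl(\frac{n(p+m/2)}{N}\Bigr)f_{p+m}\qquad\text{for }(m,n)\in\Z^2.
\end{equation}
The same formula holds for the plane waves $e(py)$ in place of $f_p$, for all real $p,m,n$. It shows that the Fourier multiplier
\[
e(py)\longmapsto\omega(p)\,e(py),\qquad\text{where}\quad\omega(p)=e\Bigl(-\frac{bp^2}{2N}\Bigr),
\]
satisfies \eqref{eq:egorov} for $A=P_b$, so we may take it as $M_N(P_b)$. By the first expression for $f_p$, it preserves $\CH_N(\theta)$ exactly when $\omega$ is $N$-periodic on $\Z-\theta_\xi$. Therefore
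\begin{equation}\label{eq:adm}
(N,\theta)\text{ is admissible}\iff b\bigl(N/2-\theta_\xi\bigr)\in\Z,
\end{equation}
and in that case $M_N(P_b)f_p=\omega(p)f_p$.

Given $m\in\N^*$, we put $k=N/(bm^2)$, which need not be an integer for the moment. We parametrize the pairs of real numbers at distance $m$ by
\[
p_\pm(t)=m\Bigl(kt\pm\frac12\Bigr)=\frac{Nt}{bm}\pm\frac m2,\qquad t\in\R.
\]
Expanding the square gives the formula on which both halves of the proof rest:
\begin{equation}\label{eq:key}
\omega\bigl(p_\pm(t)\bigr)=e\Bigl(-\frac{bm^2}{8N}\Bigr)\,e\Bigl(-\frac{t(kt\pm1)}{2}\Bigr).
\end{equation}
In particular, $\omega(p_-(t))=\omega(p_+(t))$ if and only if $t\in\Z$.

\subsection{The form of a semiclassical measure}

\begin{proposition}\label{pro:necessary}
Every $\mu\in\SM(P_b)$ has the form \eqref{eq:form}.
\end{proposition}

\begin{proof}
Let $(N,\theta)$ be admissible and let $\psi\in\CH_N(\theta)$ be an eigenvector with eigenvalue $\lambda$. Suppose that $\sprod{W_N(m,n)\psi}{\psi}\ne0$ for some $m\ge1$ and $n\in\Z$. By \eqref{eq:shift}, there is a $p$ with $\omega(p)=\omega(p+m)=\lambda$. Write $p=p_-(t)$. Then $t\in\Z$, and since $bm^2k=N$ is an integer, \eqref{eq:key} gives
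\begin{equation}\label{eq:root}
\lambda^K=e\Bigl(-\frac{Kbm^2}{8N}\Bigr)\qquad\text{for every multiple $K$ of }2bm^2.
\end{equation}

Now suppose that $\widehat\mu(m,n)\ne0$ and $\widehat\mu(m',n')\ne0$ with $m,m'\ge1$. By \eqref{eq:conv}, all but finitely many of the eigenvectors defining $\mu$ satisfy \eqref{eq:root} for both $m$ and $m'$. With $K=2bm^2m'^2$, we find that $8N$ divides $Kb(m^2-m'^2)$ for arbitrarily large $N$, so $m=m'$. As $\mu$ is real, $\widehat\mu$ is supported in $\{-m,0,m\}\times\Z$ for some $m\ge1$.

Let $\nu_0$ and $\kappa$ be the images of $\mu$ and of $e(-mx)\mu$ under $(x,\xi)\mapsto\xi$. Then
\[
\mu=\Leb\otimes\nu_0+2\operatorname{Re}\bigl(e(mx)\Leb\otimes\kappa\bigr),
\]
because the two sides have the same Fourier coefficients. The invariance of $\mu$ gives $\kappa=e(-bm\xi)\kappa$, so $\kappa=\sum_{l=0}^{bm-1}\kappa_l\delta_{l/(bm)}$. Put $\alpha_l=\nu_0(\{l/(bm)\})$ and write $\kappa_l=|\kappa_l|e^{i\phi_l}$. On the circle $\xi=l/(bm)$, the measure $\mu$ has density $\alpha_l+2|\kappa_l|\cos(2\pi mx+\phi_l)$. This density is nonnegative, so $2|\kappa_l|=\alpha_l\beta_l$ for some $\beta_l\in[0,1]$. Outside these circles $\mu$ agrees with $\Leb\otimes\nu_0$, which gives the term $\gamma\Leb\otimes\nu$.
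\end{proof}

\subsection{Construction of the eigenvectors}

\begin{proposition}\label{pro:sufficient}
Every measure $\mu$ of the form \eqref{eq:form} belongs to $\SM(P_b)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:closed}, it is enough to treat a dense set of measures $\nu$. We may thus assume that $\nu$ has finite support. After moving its atoms slightly, we may also assume that they are points $t_i/(bm)$, where the $t_i\in(0,bm)$ are fractions in lowest terms with distinct odd prime denominators. Let $F$ consist of the $t_i$ and of the integers $0,\dots,bm-1$. Then
\begin{equation}\label{eq:target}
\mu=\sum_{t\in F}\bigl|c_t^+e(mx)+c_t^-\bigr|^2\Leb\otimes\delta_{\frac{t}{bm}},\qquad\text{with }c_t^-=0\text{ if }t\notin\Z.
\end{equation}
Indeed, we take $|c_{t_i}^+|^2=\gamma\,\nu(\{t_i/(bm)\})$ and, writing $\beta_l=\sin2s_l$, we take $c_l^+=\sqrt{\alpha_l}\,e^{i\phi_l}\cos s_l$ and $c_l^-=\sqrt{\alpha_l}\sin s_l$.

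Let $k$ run through the integers given by Lemma \ref{lem:crt}, and put $N=bm^2k$ and $\theta=(0,m/2)$. Since $k$ is odd, $b(N/2-m/2)=bm(bmk-1)/2$ is an integer, so this pair is admissible by \eqref{eq:adm}. For $t\in F$ we have $kt\in\Z$, hence $p_\pm(t)\in\Z-m/2$. We can therefore define
\[
\psi_k=\sum_{t\in F}\bigl(c_t^+f_{p_+(t)}+c_t^-f_{p_-(t)}\bigr).
\]
As $t(kt+1)$ is even, \eqref{eq:key} shows that $f_{p_+(t)}$ has eigenvalue $e(-bm^2/(8N))$ for all $t\in F$. So does $f_{p_-(t)}$ when $t$ is an integer. Hence $\psi_k$ lies in a single eigenspace of $M_N(P_b)$.

Fix $(r,n)\in\Z^2$ and let $k\to\infty$. We have $p_\pm(t)/N\to t/(bm)$, and these limits are distinct points of $\T$ for distinct $t\in F$. By \eqref{eq:shift}, the cross terms between different values of $t$ in $\sprod{W_N(r,n)\psi_k}{\psi_k}$ vanish for large $k$. Since $p_+(t)-p_-(t)=m$, the remaining terms give
\[
\sprod{W_N(r,n)\psi_k}{\psi_k}\longrightarrow\sum_{t\in F}e\Bigl(\frac{nt}{bm}\Bigr)\times
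\begin{cases}
|c_t^+|^2+|c_t^-|^2&\text{if }r=0,\\[2pt]
c_t^\mp\,\overline{c_t^\pm}&\text{if }r=\pm m,\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:target}, this limit is $\int\chi_{(r,n)}\,d\mu$. In particular $\|\psi_k\|\to1$, and the eigenvectors $\psi_k/\|\psi_k\|$ satisfy \eqref{eq:conv}.
\end{proof}

Propositions \ref{pro:necessary} and \ref{pro:sufficient} together prove Theorem \ref{thm:parabolic}.

\end{document}
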